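# Short computations of some action dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Davis, Le and Schreve on the action dimensions of Artin groups, graph products, and fundamental groups of aspherical arrangement complements. The upper bounds come from manifolds cut out by interpolation equations. The lower bounds come from one identity among the coefficients of a cycle.

## Introduction

Let $G$ be a discrete group. Its *action dimension*, $\operatorname{actdim}G$, is the least dimension of a contractible manifold on which $G$ acts properly. Any manifold model for $BG$ gives an upper bound. Bestvina, Kapovich and Kleiner [BKK] found a lower bound, $\operatorname{obdim}G$, using the van Kampen obstructions of finite complexes lying at infinity in $G$. Yoon [Y] found a related lower bound, $\operatorname{pobdim}G$, that needs no finite complex.

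Right-angled Artin groups were treated in [ADOS]. Davis, Le and Schreve [DLS] extended those results to three larger classes. For upper bounds, they glue thickened dual cones using compatible families of isotopies. For lower bounds, they construct a chain in a configuration space, check by cases that it is a cycle, and count intersections on the moment curve. We replace these techniques by the following two.

**(I)** (*Interpolation*). We write down the whole manifold at once, by equations on a space of polynomials. When the dimension can be lowered by one, the smaller manifold is a level set in the larger. The polynomials are those used in the usual proof that cyclic polytopes are neighborly.

**(II)** (*Homological simplices*). We expand a cycle in the faces of one of its simplices. The coefficients have the same boundary relations as the faces of a simplex. This reduces the obstruction to that of a classical join, so there are no intersections to count.

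Doubling a cycle over one simplex is an idea of [ADOS]. The reduction in (II) exhibits a homological minor in the sense of [W, GPPTW]; compare also [TV].

Let $L$ be a finite simplicial complex of dimension $d$. As in [DLS], call $L$ *EDCE* if it is a subcomplex of a finite contractible $d$-complex. All chains have $\mathbb Z_2$ coefficients, and $H_d(L)$ means reduced homology.

**1)** (*Artin groups*). Let $A_L$ be an Artin group with nerve $L$. The following result is due to Davis–Huang [DH1] and Le [Le].

**Theorem A.** *Suppose the $K(\pi,1)$-Conjecture holds for $A_L$.*

1. *If $H_d(L)\ne0$, then $\operatorname{actdim}A_L=\operatorname{obdim}A_L=2d+2=2\operatorname{gdim}A_L$.*
2. *If $L$ is EDCE, then $\operatorname{actdim}A_L\le 2d+1$.*

A proof of the conjecture has been announced [O]. We do not use it.

**2)** (*Graph products*). Let $L$ be a flag complex, and let $G$ be the graph product over $L$ of the fundamental groups of closed aspherical $m$-manifolds $M_v$, where $m\geq1$.

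**Theorem B.**

1. *If $H_d(L)\ne0$, then $\operatorname{actdim}G=\operatorname{pobdim}G=(m+1)(d+1)$. This number also equals $\operatorname{obdim}G$ if the universal covers of the $M_v$ are CAT(0) with boundary $S^{m-1}$.*
2. *If $L$ is EDCE, then $\operatorname{actdim}G\le(m+1)(d+1)-1$.*

The introduction of [DLS] states (1) for $\operatorname{obdim}$ with no condition on the $M_v$. What is proved in [DLS, §4.3] is the version above, and Example 5.1 shows that the unconditional statement for $\operatorname{obdim}$ is false. We do not treat the extension in [DLS] to local groups that are not products.

**3)** (*Arrangement complements*).

**Theorem C.** *Let $M$ be the complement of an essential arrangement of affine hyperplanes in $\mathbb C^n$ with no nontrivial central factor. If $M$ is aspherical, then $\operatorname{actdim}\pi_1M=\operatorname{obdim}\pi_1M=2n$.*

Section 1 recalls the classifying spaces, and Section 2 proves the upper bounds. Section 3 proves the lower bounds in Theorems A and B, and Section 4 proves Theorem C. The proof of Theorem B needs only §§1, 2.1, 3.1 and 3.2.

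## 1. Classifying spaces

In Sections 1–3, put $n=d+1$. We identify a simplex with its vertex set and count $\emptyset$ as a simplex.

For a graph product, put $M_\sigma=\prod_{v\in\sigma}M_v$. The homotopy colimit of the $M_\sigma$, $\sigma\in L$, is equivalent to their union in $\prod_v M_v$. When $L$ is flag, this is a model for $BG$ [D2, Theorem 2.22].

For an Artin group, the homotopy colimit of the classifying spaces of the spherical subgroups $A_\sigma$ is equivalent to the $n$-dimensional Salvetti complex. The $K(\pi,1)$-Conjecture says that this space is aspherical [CD].

If $L$ is EDCE, subdivide the contractible complex $L_c\supset L$ so that $L$ is full in it. Following [DLS], give the new vertices trivial groups: assign to $\sigma\in L_c$ the group of $\sigma\cap L$. This does not change the homotopy colimit, because $\sigma\mapsto\sigma\cap L$ is right adjoint to the inclusion of posets.

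**Lemma 1.1.** *Suppose $Y$ is covered by open sets $Y_\sigma$, $\sigma\in L$, with $Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$. Then $Y\simeq\operatorname{hocolim}Y_\sigma$, for $Y$ paracompact.*

*Suppose also that a closed subset $Y'$ misses $Y_\emptyset$, and that $Y'\cap Y_\sigma\to Y_\sigma$ is a homotopy equivalence for all $\sigma\neq\emptyset$. If $L$ is contractible, then $Y'\simeq Y$.*

*Proof.* The first statement is standard. Applied to $Y'$, it identifies $Y'$ with the homotopy colimit of the $Y_\sigma$ over nonempty $\sigma$. The full homotopy colimit is obtained from this by attaching $Y_\emptyset\times\operatorname{Cone}L$ along $Y_\emptyset\times L$. A contractible $L$ is a deformation retract of its cone. ∎

## 2. Thickenings

### 2.1 Graph products

Choose distinct real numbers $t_v$, one for each vertex of $L$. Let $Q$ be the affine space of pairs $q=(f,g)$, where $f$ is a monic real polynomial of degree $2n$ and $g$ is an $\mathbb R^{m-1}$-valued polynomial of degree less than $n$. Thus $\dim Q=(m+1)n$. Put
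$$\varphi_v(q)=\big(f(t_v),\,f'(t_v),\,g(t_v)\big)\in\mathbb R\times\mathbb R^m .$$
A simplex $\sigma$ has at most $n$ vertices, so $\varphi_\sigma=(\varphi_v)_{v\in\sigma}$ is onto, by Hermite interpolation. The point
$$q_\sigma=\Big((1+t^2)^{n-|\sigma|}\prod_{v\in\sigma}(t-t_v)^2,\ 0\Big)$$
satisfies $\varphi_\sigma(q_\sigma)=0$, and its first component is positive at $t_w$ for every $w\notin\sigma$.

**Proposition 2.1.** *Let $L$ be any finite $d$-complex, and let the $M_v$ be connected $m$-manifolds without boundary. Then $\operatorname{hocolim}M_\sigma$ is homotopy equivalent to a manifold of dimension $(m+1)n$. If $L$ is contractible, it is homotopy equivalent to one of dimension $(m+1)n-1$.*

*Proof.* Fix a chart $\mathbb R^m\subset M_v$, and put
$$N_v=(\mathbb R\times\mathbb R^m)\cup\big((-\infty,0)\times M_v\big).$$
This is an open subset of $\mathbb R\times M_v$. Define a continuous map $\kappa:N_v\to\mathbb R\times\mathbb R^m$ by $\kappa(x,y)=(x,xy)$ for $x>0$ and $\kappa(x,y)=0$ for $x\le0$. Our manifold is
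$$Y=\Big\{\big(q,(x_v,y_v)_v\big)\in Q\times\prod_v N_v\ \Big|\ \varphi_v(q)=\kappa(x_v,y_v)\text{ for all }v,\ \ \{v: x_v\le0\}\in L\Big\}.$$
Let $Y_\sigma$ be the open subset where $x_w>0$ for all $w\notin\sigma$. These sets form a cover as in Lemma 1.1.

On $Y_\sigma$, the equation for $w\notin\sigma$ says that $f(t_w)>0$, and it determines $(x_w,y_w)$ from $q$. The equations for $v\in\sigma$ prescribe $\varphi_\sigma(q)$. Hence
$$Y_\sigma\ \text{ is an open subset of }\ \prod_{v\in\sigma}N_v\times\mathbb R^{(m+1)(n-|\sigma|)},\tag{2.1}$$
and $Y$ is a manifold of dimension $(m+1)n$.

Next, move $q$ along the segment $(1-s)q+sq_\sigma$. For $v\in\sigma$, keep $y_v$ fixed, and multiply $x_v$ by $1-s$ if it is positive. This preserves the equations and the inequalities $f(t_w)>0$. It deformation retracts $Y_\sigma$ onto
$$\{q_\sigma\}\times\prod_{v\in\sigma}\{(x_v,y_v)\in N_v: x_v\le0\}.\tag{2.2}$$
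Sliding each $x_v$ linearly to $-1$ deformation retracts this onto a copy of $M_\sigma$. So the projection $y:Y_\sigma\to M_\sigma\times\prod_{w\notin\sigma}\mathbb R^m$ is a homotopy equivalence. These projections commute with inclusions, so $Y\simeq\operatorname{hocolim}M_\sigma$.

Finally, let $Y'=\{\min_v x_v=-1\}$. The negative $x_v$ are free coordinates in (2.1), so $Y'$ is a topological hypersurface. It misses $Y_\emptyset$, and both deformations preserve it. For $\sigma\neq\emptyset$ it contains the copy of $M_\sigma$. Lemma 1.1 now gives $Y'\simeq Y$ when $L$ is contractible. ∎

This proves the upper bound in Theorem B(1). For B(2), apply the proposition to $L_c$, with $M_v=\mathbb R^m$ at the new vertices.

### 2.2 Artin groups

Let $(W,S)$ be the Coxeter system, with simple roots $\alpha_s$. We work over $L$ for A(1) and over $L_c$ for A(2).

**The local model.** Given a simplex $\sigma$ and $(\xi,\eta)\in[0,\infty)^\sigma\times\mathbb R^\sigma$, define $z$ in the complexified reflection representation of $W_{\sigma\cap S}$ by
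$$\langle\alpha_s,\operatorname{Re}z\rangle=\xi_s,\qquad \operatorname{Im}z=\sum_{s\in\sigma\cap S}\eta_s\alpha_s .$$
Let $\rho$ be the least of the numbers $|\langle\alpha,z\rangle|$, for roots $\alpha$, and $\xi_v$, for $v\in\sigma-S$. Delete the set $\rho=0$, and identify $z$ with $wz$ whenever $w$ fixes $\operatorname{Re}z$. The identification changes only those $\eta_s$ for which $\xi_s=0$.

The resulting space $\mathcal M_\sigma$ is the quotient of the reflection arrangement complement by $W_{\sigma\cap S}$, times some half-planes. It is a manifold model for $BA_{\sigma\cap S}$ [De].

Choose $0<\varepsilon<1/2$ so that every nonzero coefficient of a positive root of a spherical special subgroup exceeds $2\varepsilon$. Then a root involving some $\alpha_s$ with $\xi_s\ge1/2$ has $|\langle\alpha,z\rangle|>\varepsilon$. Such roots play no part in the conditions $\rho=0$ and $\rho=\varepsilon$.

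**The manifold.** Take the space of §2.1 with $m=1$ and all $M_v=\mathbb R$, and restrict to $x_v\ge-1$. On $Y_\sigma$ put
$$\xi_v=\min(1+x_v,1),\qquad \eta_v=(1-\xi_v)y_v .$$
Now delete and identify as in $\mathcal M_\sigma$. This is consistent on overlaps. It respects the equations, since only the $y_s$ with $x_s=-1$ are changed. Call the result $Y$ again, and put $Y'=\{\rho=\varepsilon\}$.

Consider a point of $Y_\sigma$, and let $\tau=\{v:x_v<0\}$. Near this point, change the coordinates in (2.1) as follows. Use $(\xi_v,\eta_v)$ for $v\in\tau$, and then replace $\sum_{s\in\tau\cap S}\eta_s\alpha_s$ by the orthogonal projection of $\operatorname{Im}z$ to the span of these $\alpha_s$. The second change is a translation depending only on the other coordinates.

In the new coordinates, $Y$ is locally $\mathcal M_\tau\times\mathbb R^{2(n-|\tau|)}$, and $Y'$ is cut out by the positive homogeneous function $\rho$ on the first factor. So $Y$ and $Y'$ are manifolds, of dimensions $2n$ and $2n-1$.

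**The homotopy type.** The deformation retraction onto (2.2) fixes $(\xi,\eta)$. By the local description, it takes $Y_\sigma$ and $Y'\cap Y_\sigma$ to manifolds with boundary. Their interiors are the subsets of $\mathcal M_\sigma$ and of its level set $\{\rho=\varepsilon\}$ on which all $\xi_v<1$.

Lowering each $\xi_v>1/2$ to $1/2$ shows that these subsets include by homotopy equivalences into $\mathcal M_\sigma$ and into the level set. For $\sigma\ne\emptyset$, scaling deformation retracts $\mathcal M_\sigma$ onto the level set. Thus $Y_\sigma$ models $BA_{\sigma\cap S}$, and $Y'$ satisfies the hypotheses of Lemma 1.1.

Choose a basepoint in the convex set $Y_\emptyset$, which maps to the real chamber. The Artin generator for $s$ is represented by a loop in $Y_{\{s\}}$, so the inclusions among the $Y_\sigma$ induce the standard homomorphisms. Hence $Y$ is equivalent to the Salvetti complex, and over $L_c$ so is $Y'$. This proves the upper bounds in Theorem A.

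## 3. Obstructors

A space with a free involution has *height at least $k$* if $\omega^k\ne0$, where $\omega$ is the class of the double cover. An equivariant chain map that preserves augmentation cannot lower height. Indeed, $\omega^k$ is defined by any such map to the chains of $S^\infty$, and that map is unique up to equivariant chain homotopy.

A finite complex $K$ of dimension at most $k$ is a *$k$-obstructor* if its space of pairs of distinct points has height at least $k$ and a parity condition holds. That condition is vacuous when $\dim K<k$ [BKK, Definition 4].

By definition, $\operatorname{obdim}G\ge k+2$ if, for some $k$-obstructor $K$, the vertices of a triangulated infinite cone on $K$ admit a proper, Lipschitz, expanding map to $G$. *Expanding* means that cones on disjoint simplices diverge. A continuous proper expanding map to a cocompact $EG$ suffices. The main theorem of [BKK] is that $\operatorname{obdim}G\le\operatorname{actdim}G$.

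For a metric space $X$, put $D_r(X)=\{(x,y):d(x,y)>r\}$. If $EG$ is cocompact and $D_r(EG)$ has height at least $k$ for every $r$, then $\operatorname{pobdim}G\ge k+1$. Again $\operatorname{pobdim}G\le\operatorname{actdim}G$ [Y]. The reason is that, for large $r$, an equivariant map from $EG$ to a contractible $k$-manifold sends $D_r(EG)$ to pairs of distinct points, and those have height $k-1$.

### 3.1 Homological simplices

Write $\Delta=\{1,\dots,n\}$. A *homological simplex* is a family of augmented chains $c_J$ of dimension $|J|-1$, for $J\subset\Delta$, such that $c_\emptyset$ is the empty simplex and
$$\partial c_J=\sum_{j\in J}c_{J-j}.\tag{3.1}$$

**Lemma 3.1.** *Let $Z$ be a $d$-cycle in $L$ containing the simplex $\Delta$. Write*
$$Z=\sum_{J\subset\Delta}(\Delta-J)*c_J,$$
*where the $c_J$ involve no vertex of $\Delta$. Then $(c_J)$ is a homological simplex. If $L$ is flag and $J\cap J'=\emptyset$, then $c_J$ and $c_{J'}$ have no common vertex.*

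*Proof.* The coefficient of $\Delta-J$ in $\partial Z=0$ is $\partial c_J+\sum_{j\in J}c_{J-j}$. A common vertex of $c_J$ and $c_{J'}$ would be adjacent to all of $(\Delta-J)\cup(\Delta-J')=\Delta$. It would then span a $(d+1)$-simplex with $\Delta$. ∎

Put $\nu=(m+1)n$. Let $O_mL$ be obtained from $L$ by replacing each vertex $v$ by the boundary $S_v$ of an $m$-simplex, and each simplex by the corresponding join. The next result is the main calculation of [DLS].

**Proposition 3.2.** *If $L$ is flag and $H_d(L)\ne0$, then $O_mL$ is a $(\nu-2)$-obstructor.*

*Proof.* The disjoint union of $S_i$ and a point $p_i$ is an $(m-1)$-obstructor, by Radon's theorem. (Pair complementary faces, and pair each facet with $p_i$.) The Join Lemma of [BKK] says that the join of a $k$-obstructor and an $l$-obstructor is a $(k+l+2)$-obstructor. So
$$\Pi=(S_1\sqcup p_1)*\cdots*(S_n\sqcup p_n)$$
is a $(\nu-2)$-obstructor, as in [BF]. If $n=1$, then $\Pi\subset O_mL$ and we are done. Otherwise $\dim O_mL<\nu-2$, so only the height is at issue.

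Embed $L$ in $O_mL$ by choosing a vertex in each sphere. A simplex of $\Pi$ has the form $\alpha*p_J$, where $\alpha$ lies in the join of the $S_i$ with $i\notin J$. Define
$$T(\alpha*p_J)=\alpha*c_J .$$
By Lemma 3.1, $T$ is a chain map to $O_mL$ that preserves augmentation and sends disjoint simplices to disjoint chains. So $T\times T$ is an equivariant chain map between the complexes of pairs of disjoint simplices, and it cannot lower height. ∎

### 3.2 Sheets

Let $E_v$ be the universal cover of $M_v$, with a basepoint $0$ and an invariant proper metric. Give $\prod_v E_v$ the maximum metric, and let
$$X=\bigcup_{\sigma\in L}\ \prod_{v\in\sigma}E_v\ \subset\ \prod_v E_v .$$
Since $X$ is contractible, it lifts to $EG$. The natural equivariant map $EG\to\prod_v E_v$ restricts to the inclusion on $X$. By cocompactness, points far apart in $X$ are therefore far apart in $EG$.

Suppose each $E_v$ is CAT(0) with boundary $S^{m-1}$. Then geodesic rays give a proper expanding map $\operatorname{Cone}(O_mL)\to X$, and Proposition 3.2 gives $\operatorname{obdim}G\ge\nu$.

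For general $M_v$ we use the same chains $c_J$. The role of $\Pi$ is played by a product of sheets with rays attached, as in [Y]. The next proposition completes the proof of Theorem B.

**Proposition 3.3.** *If $L$ is flag and $H_d(L)\ne0$, then $D_r(X)$ has height at least $\nu-1$ for every $r$.*

*Proof.* We use singular chains. Mod 2, their shuffle cross product is strictly associative and commutative.

*Step 1: a highly acyclic tower.* Fix $i\in\Delta$ and write $E=E_i$. Put $F(r)=C_*(E,E-B_r)$, where $B_r$ is the closed $r$-ball about $0$. Let $R_i(r)$ be the mapping cone of the two slice maps $a\mapsto a\times0$ and $a\mapsto0\times a$:
$$R_i(r)=C_*\big(E\times E,D_r(E)\big)\oplus\big(F(r)\otimes e\big)\oplus\big(e\otimes F(r)\big).$$
Here $e$ is a symbol of degree one whose boundary is the basepoint. Switching factors gives an involution $\iota$.

For $r=0$, both slice maps are homology isomorphisms, and $F(0)$ has homology only in degree $m$. So $R_i(0)$ has homology only in degree $m+1$.

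As $r\to\infty$, the maps $R_i(r)\to R_i(0)$ form a pro-isomorphism on homology. To see this, use Poincaré duality to identify the two relative homologies with the compactly supported Čech cohomologies of $B_r$ and of the closed $r$-neighborhood of the diagonal. The ball contracts inside a larger ball. The neighborhood deforms properly to the diagonal inside a larger neighborhood, because the two projections $E\times E\to E$ are equivariantly homotopic and $M_i$ is compact. Now apply the five lemma.

Put $R(r)=R_1(r)\otimes\cdots\otimes R_n(r)$. By the Künneth formula, for each $r$ there is an $r'$ such that $R(r')\to R(r)$ is zero on homology in degrees less than $\nu$.

*Step 2: a chain map $\Psi:R(r)\to C_*(X\times X,D_r(X))$.* For each vertex $w\notin\Delta$, choose a path in $E_w$ from $0$ to a point outside $B_r$. Form $\hat c_J$ from $c_J$ by replacing each simplex with the product of the paths at its vertices. By (3.1), $\partial\hat c_J$ is $\sum_{j\in J}\hat c_{J-j}$ plus *far terms*. In a far term, the coordinate at some vertex of $c_J$ lies outside $B_r$.

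Consider a tensor $u_1\otimes\cdots\otimes u_n$ in which $u_i=a_i\otimes e$ for $i\in J$, $u_i=e\otimes a_i$ for $i\in J'$, and the other $u_i$ lie in the first summand. Let $\bar u_i$ be $a_i\times0$, $0\times a_i$ or $u_i$, respectively. Put
$$\Psi(u_1\otimes\cdots\otimes u_n)=\bar u_1\times\cdots\times\bar u_n\times(\hat c_{J'}\times\hat c_J),$$
where $\hat c_{J'}$ gives the remaining coordinates of the first point and $\hat c_J$ those of the second.

This chain lies in $X\times X$, since $(\Delta-J)*c_J$ and $(\Delta-J')*c_{J'}$ lie in $L$. Far terms land in $D_r(X)$, since $c_J$ and $c_{J'}$ have no common vertex. So $\Psi$ is an equivariant chain map.

*Step 3: hemispheres.* Let $a_0$ be the tensor product of the points $(0,0)$. Start sufficiently far out in the tower and apply Step 1 a total of $\nu$ times. This gives chains $a_1,\dots,a_\nu$ in $R(r)$ with
$$\partial a_1=a_0,\qquad \partial a_j=(1+\iota)a_{j-1}\quad(j\geq2).$$
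Represent $\Psi(a_j)$ by a chain $\tilde a_j$ in $X\times X$, with $\tilde a_0=(0,0)$. Then
$$b_0=\partial\tilde a_1+\tilde a_0,\qquad b_j=\partial\tilde a_{j+1}+(1+\iota)\tilde a_j\quad(1\le j<\nu)$$
are chains in $D_r(X)$. The chain $b_0$ has augmentation $1$, and $\partial b_j=(1+\iota)b_{j-1}$. So the $b_j$ define an equivariant chain map from the hemispherical cell structure on $S^{\nu-1}$ to $D_r(X)$. ∎

### 3.3 Abelian subgroups

**Proposition 3.4.** *Let $G$ be finitely generated and torsion-free, with no subgroup $\mathbb Z^{n+1}$. Let $\gamma_1,\dots,\gamma_n$ be a basis of a subgroup $H\cong\mathbb Z^n$. Let $(c_J)$ be a homological simplex whose vertices are labeled by elements of $G$. Suppose that for each simplex $\tau$ of $c_J$:*

* *(a) the labels on $\tau$ commute with each other and with the $\gamma_i$ for $i\notin J$;*
* *(b) no nonempty product of these labels, with repetitions allowed, lies in $H$.*

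*Then $\operatorname{obdim}G\ge2n$.*

*Proof.* Condition (a) gives finitely many free abelian subgroups $B$, each of rank at most $n$. Glue the spaces $B\otimes\mathbb R$ along the subspaces $(B\cap B')\otimes\mathbb R$. The result is the cone on a compact polyhedron $\Omega$ of dimension at most $n-1$. Triangulate it by rational cones, and choose on each ray an element of $G$ that lies in every $B$ containing that ray.

Taking products of these elements defines an injective Lipschitz map from the lattice points of $\operatorname{Cone}\Omega$ to $G$. We check that it is expanding. Suppose $g'=gu$ for a fixed $u$ and infinitely many pairs $(g,g')$ from the cones on two disjoint simplices. Dickson's lemma gives two such pairs, $(g,g')$ and $(hg,h'g')$, where $h,h'$ come from the same two cones and are not both trivial. Then $h=h'$, which is impossible.

It remains to see that $\Omega$ is a $(2n-2)$-obstructor. For $n=1$ it has at least three points, which suffices. For $n>1$ only the height is at issue.

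Take $\Pi$ as in Proposition 3.2, with $m=1$ and $S_i=\{\gamma_i,\gamma_i^{-1}\}$. For a simplex $\alpha*p_J$ of $\Pi$ and a simplex $\tau$ of $c_J$, condition (b) shows that the elements of $\alpha$ and the labels on $\tau$ span a singular simplex in $\Omega$. So $T(\alpha*p_J)=\alpha*c_J$ again defines a chain map.

Suppose the images of disjoint simplices $\alpha*p_J$ and $\alpha'*p_{J'}$ meet. By rationality there is an element
$$g=ax=a'x'\ne1,$$
where $a,a'$ are products of elements of $\alpha,\alpha'$, and $x,x'$ are products of labels on simplices of $c_J,c_{J'}$. Since $J\cap J'=\emptyset$, the element $g$ commutes with every $\gamma_i$. As $G$ has no $\mathbb Z^{n+1}$, a positive power of $g$ lies in $H$. By (b), the products $x$ and $x'$ are empty. Then $a=a'\ne1$, contradicting $\alpha\cap\alpha'=\emptyset$.

So $T$ sends disjoint simplices to disjoint chains, and we conclude as in Proposition 3.2. ∎

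*Proof of Theorem A(1).* We use the subdivision $L_\oslash$ of $L$ from [DH1]. Its vertices are the irreducible spherical subsets $T\subset S$, and adjacent vertices are comparable or orthogonal. Label $T$ by the square $\delta_T$ of the Garside element of $A_T$. This element is central in $A_T$, so adjacent labels commute.

In the abelianized pure Artin group, $\delta_T$ is the sum of the meridians of the reflections in $W_T$. Each $T$ is the support of some reflection, so these sums are linearly independent.

Apply Lemma 3.1 to a nonzero $d$-cycle in $L_\oslash$, and let the $\gamma_i$ be the labels on $\Delta$. Conditions (a) and (b) hold. The Salvetti complex and the subgroup $H$ give $\operatorname{gdim}A_L=n$. Proposition 3.4 now gives $\operatorname{obdim}A_L\ge2n$, which matches the upper bound of §2.2. ∎

## 4. Obstructors for arrangement complements

Let $M$ be as in Theorem C, and put $G=\pi_1M$. Since $M$ is an aspherical $2n$-manifold, $\operatorname{actdim}G\le2n$. Since it is an affine variety, $\operatorname{cd}G\le n$. So it suffices to find the data required by Proposition 3.4.

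### 4.1 A chart

Add the hyperplane at infinity, and let $\Lambda$ be a set of linear forms on $\mathbb C^{n+1}$ defining the hyperplanes. A *flat* is the intersection of $\Lambda$ with a linear subspace of forms. It is *irreducible* if it is not the union of two nonempty sets with independent spans. Every flat splits into irreducible components. Our hypotheses say that $\Lambda$ is irreducible of rank $n+1$.

Falk and Randell [FR] proved that if a central arrangement has aspherical complement, then the linear relations among its forms are generated by three-term relations. This applies to every flat of $\Lambda$, because the complement of the corresponding arrangement is a homotopy retract of $M\times\mathbb C^*$ (see [DH2, §1]).

The next lemma uses a special choice among the charts of De Concini and Procesi [DP].

**Lemma 4.1.** *There are polynomials $f_1,\dots,f_k$ on $\mathbb C^n$, nonzero at the origin, with the following properties. If $U$ is the set where none of them vanishes, then $M\cong U\cap(\mathbb C^*)^n$, and $(f_1,\dots,f_k):U\to(\mathbb C^*)^k$ is proper.*

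*Proof.* We build a rooted tree of irreducible flats $F$, each with a chosen form $\ell_F\in F$. The root is $\Lambda$, with any form. Given a node $F$, choose a flat $F'\subset F-\{\ell_F\}$ of rank one less. The children of $F$ are the components $C$ of $F'$.

Since $F$ is irreducible, some three-term relation in $F$ involves both $C$ and $F-C$. It cannot lie in $F'$, and it cannot have exactly one term outside the flat $F'$. So it has the form
$$\ell_C=\lambda a+\mu b,\qquad \ell_C\in C,\quad a,b\in F-F'.$$
This chooses $\ell_C$.

By induction on rank, the forms chosen at $F$ and its descendants are a basis for the span of $F$. Hence the $n$ ratios $u_C=\ell_C/\ell_F$, where $F$ is the parent of $C$, are coordinates. They identify the locus where no chosen form vanishes with $(\mathbb C^*)^n$.

Each $a\in\Lambda$ lies in $F-F'$ for exactly one node $F$. The ratio $f_a=a/\ell_F$ is a polynomial in the $u_C$ with nonzero constant term, and $M$ is the subset of $(\mathbb C^*)^n$ where no $f_a$ vanishes. Finally, $u_C=\lambda f_a+\mu f_b$. So $(f_a)_{a\in\Lambda}$ is a closed embedding of $\mathbb C^n$, and $U$ is the preimage of the torus. ∎

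### 4.2 Proof of Theorem C

Write the coordinates as $u_1,\dots,u_n$. By Hironaka's theorem, $U$ has a smooth compactification $\bar U$ in which $\bar U-M$ is a simple normal crossing divisor. The real oriented blowup along this divisor is a compact manifold with corners whose interior is $M$. Let $\tilde M$ be its universal cover.

The face over each component of the divisor is a principal circle bundle. So each component of the preimage of that face in $\tilde M$ determines an element of $G$, its *meridian*. Meridians at a common point commute.

Fix $o\in\tilde M$ over $0\in U$, and let $\gamma_1,\dots,\gamma_n$ be the meridians at $o$. The winding numbers of the $u_i$ show that they are a basis of a subgroup $H\cong\mathbb Z^n$.

For $J\subset\Delta$, take the preimage in $\tilde M$ of the closure of $\{u\in U:u_i=0\text{ for }i\notin J\}$, and let $X_J$ be its component containing $o$. Let $X_J^\infty$ be the part of $X_J$ over $\bar U-U$. We claim that
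$$H_j(X_J,X_J^\infty)=0\qquad\text{for }j<|J|.\tag{4.1}$$

We use the Lefschetz theorem in the form [GM, Part II, §1.2]. It says that if $V$ is a smooth connected locally closed subvariety of projective space, and $N$ is a sufficiently small $\delta$-neighborhood of any hyperplane, then $(V,V\cap N)$ is $(\dim V-1)$-connected.

Embed $U$ as a closed subvariety of affine space. Apply the theorem to the hyperplane at infinity and to
$$V=\{u\in U:u_i\neq0\text{ exactly when }i\in J\}.$$
The interior of $X_J$ is a covering space of the product of $V$ with a torus. The preimages of the sets $V\cap N$ are cofinal with the interior parts of collar neighborhoods of $X_J^\infty$. This proves (4.1).

Triangulate the blowup so that its faces are subcomplexes, subdivide barycentrically, and lift to $\tilde M$. Starting with $\Gamma_\emptyset=o$, use (4.1) inductively to find chains $\Gamma_J$ in $X_J$ and $c_J$ in $X_J^\infty$ with
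$$\partial\Gamma_J=\sum_{j\in J}\Gamma_{J-j}+c_J .$$
At each stage the sum is a relative cycle, since its boundary is $\sum_j c_{J-j}$ when $|J|>1$. Taking boundaries shows that $(c_J)$ is a homological simplex.

Label each vertex over $\bar U-U$ by one of its meridians around a component of $\bar U-U$. Let $\tau$ be a simplex of $c_J$, and let $x_0$ be its vertex that is the barycenter of the smallest original simplex. All labels on $\tau$ are meridians at $x_0$, and so are the $\gamma_i$ with $i\notin J$. This proves (a).

A nonempty product of these labels is represented by the boundary of a small punctured holomorphic disk in $M$ whose center lies in $\bar U-U$. By the properness in Lemma 4.1, some $f_j$ has a zero or pole at the center. So $f_j$ has nonzero winding number on the product. But $f_j(0)\ne0$, so its winding number vanishes on $H$. This proves (b), and Proposition 3.4 gives $\operatorname{obdim}G\ge2n$. ∎

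## 5. Remarks and questions

The following example explains the wording of Theorem B(1). It is not used above.

**Example 5.1.** Let $\Sigma$ be an aspherical homology 3-sphere that bounds a compact contractible 4-manifold. Davis's construction [D1] gives a closed aspherical 4-manifold $M$ whose universal cover $E$ is exhausted by compact sets with complements homotopy equivalent to $\#_k\Sigma$, where $k\to\infty$. Let $L$ be two points and $G=\pi_1M*\pi_1M$. Then $\operatorname{actdim}G=5$. We show that $\operatorname{obdim}G\le4$.

Suppose $K$ is a 3-obstructor and $h:\operatorname{Cone}K\to EG$ is proper and expanding. The double cover is trivial over pairs from different components of $K$. So we may assume that $K$ is connected and its space of pairs has height at least 3.

View $EG$ as a tree of copies of $E$ joined at cut points. The end of $\operatorname{Cone}K$ lies on one side of each cut point. These sides cannot point to an end of the tree, for then all rays would pass through the same infinitely many cut points. So they point to one copy of $E$. After retracting onto it, we may assume that $h$ maps into $E$.

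For large $t$, the map $(x,y)\mapsto(h(x,t),h(y,t))$ is an equivariant map from pairs in disjoint simplices to $D_0(E)\simeq S^3$. It is therefore nonzero on $H_3$. Sliding the second point down to the cone point shows that $K\times\{t\}\to E-\{\text{point}\}$ is nonzero on $H_3$. Hence, for arbitrarily large $k$, some map $K\to\#_k\Sigma$ is nonzero on $H_3$.

By the theorems of Kurosh and Grushko, the image of $\pi_1K$ in $(\pi_1\Sigma)^{*k}$ is a free product of a free group and boundedly many subgroups of conjugates of the factors. Its third homology therefore maps into boundedly many summands of $H_3((\pi_1\Sigma)^{*k})=\mathbb Z_2^k$. For large $k$ it misses the fundamental class $(1,\dots,1)$, a contradiction.

Our methods leave the following question from [DLS] unanswered.

**Question 5.2.** In Theorem B(2), can EDCE be weakened to $H_d(L)=0$?
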